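\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\GG}{\mathcal G}
\newcommand{\FF}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\newcommand{\ma}{\mathsf m_1}
\newcommand{\mb}{\mathsf m_2}
\newcommand{\ret}{\mathsf{ret}}
\newcommand{\sel}{\mathsf{sel}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\vol}{vol}

\begin{document}

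\title[Robust universality under power law mutation rates]{Stochastic individual-based models with power law mutation rate are robustly Turing universal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the logistic individual-based model of adaptive dynamics on a finite graph of traits, with carrying capacity $K$ and mutation probability $K^{-1/\alpha}$. Coquille, Kraut and Smadi showed that, on the $\log K$ time scale, the succession of resident traits becomes deterministic as $K\to\infty$. We prove that this limit can perform any computation, without exact tuning of the parameters. For every program we construct a nonempty \emph{open} set of birth, death and competition rates on which the successive residents execute the program, with unbounded memory and for all times. Every invasion leads to fixation, and selection may be arbitrarily weak. The result holds on complete graphs for every non-integer $\alpha>1$, and on every sufficiently large graph of diameter less than $\alpha$.

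It follows that, on one fixed finite graph, no algorithm decides whether the population reaches an evolutionary stable condition, even if a null set of parameters is discarded. For uniformly random invasion fitnesses, the probability of reaching such a condition is a non-computable number. Up to a simple coding, the evolutionary histories that persist under perturbation of the parameters are exactly the computable sequences.
\end{abstract}

\maketitle

\section{Introduction}

\emph{Adaptive dynamics} describes evolution as a succession of invasions \cite{MG96,DL96}. A mutant can spread if its invasion fitness, that is its growth rate in the environment created by the resident population, is positive. By spreading it changes this environment, and with it the fitness of every other trait. The process ends if it reaches an \emph{evolutionary stable condition} (ESC), a population that no mutant can invade. Finding out whether and how ESCs are reached is a basic task of the theory, see \cite[Section 1.4]{BK26}.

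In the individual-based models of Fournier and M\'el\'eard \cite{FM04}, the answer depends on how the mutation probability $\mu_K$ scales with the carrying capacity $K$. When mutations are rare, $e^{-cK}\ll\mu_K\ll 1/(K\log K)$ for all $c>0$, and invasion implies fixation, the resident trait converges to Champagnat's \emph{Trait Substitution Sequence} \cite{Cha06}. On a finite trait space this is a finite Markov chain, so its fate is found by linear algebra.

Under the power law
\begin{equation}\label{mu}
\mu_K=K^{-1/\alpha},\qquad \alpha>1,
\end{equation}
many mutant populations are present at once. This regime was studied for particular graphs in \cite{DM11,BCS19,CMT21}, and a deterministic counterpart in \cite{KB19}. Coquille, Kraut and Smadi \cite{CKS21} treated all finite graphs. They proved that the exponents of the subpopulation sizes converge, on the $\log K$ time scale, to piecewise affine functions, and they gave an algorithm that produces the invasions one after another. Their examples show that this algorithm need not end. The description of longer time scales by Esser and Kraut \cite{EK24} starts from the ESC at which it ends, when there is one.

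This leaves two questions open. Which long-term behaviours can the limit have? And can one tell from the rates which of them occurs? One might hope for a classification that is valid at least for almost all parameters.

In this paper we show that the limit can do whatever a computer can do, and that it does so on open sets of parameters (Theorem \ref{main}). The construction uses no complicated ecology. There is always a single resident trait, no two traits can stably coexist, and all rates can be taken arbitrarily close to those of a neutral model. We draw the following consequences.

\begin{itemize}
\item On a fixed finite graph, it is undecidable whether an ESC is reached. This remains true if the answer is promised to be constant on a given neighbourhood of the parameters, and also if the algorithm only has to succeed for almost all parameters (Corollary \ref{cor-undec}).
\item If the invasion fitnesses are drawn uniformly at random, subject to invasion implying fixation, the probability of reaching an ESC is not computable (Corollary \ref{cor-prob}).
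\item A sequence of letters is spelled by the successive residents, throughout some open set of parameters, if and only if it is computable (Corollary \ref{cor-hist}).
\item On open sets of parameters, the time average of the population can fail to converge although residence times are bounded above and below, and the population can evolve forever without this being provable (Examples \ref{ex-average} and \ref{ex-zfc}).
\end{itemize}

Universality for exactly chosen parameters is known for many dynamical systems. These include piecewise affine maps and flows \cite{Moo90,KCG94,AMP95}, hybrid automata \cite{HKPV98} and, closest to our model, the replicator equation \cite{AFP23}. In evolutionary theory, hardness results have been obtained for spatial models \cite{ICN15} and for fitness landscapes on long genomes \cite{Kaz19}, and undecidability for open-ended evolution \cite{Day12}.

The point of our theorem is the word \emph{open}. The exponents lie in a compact set, so an unbounded memory has to be stored in arbitrarily remote digits. In the classical constructions, a change of size $\eps$ in the coefficients overwrites all but about $\log(1/\eps)$ of these digits. Moore \cite{Moo98} conjectured that universality in finite dimension is neither stable nor generic, and reachability does become decidable for bounded systems that tolerate arbitrary small time-dependent noise \cite{Fra99,AB01}. The robust constructions that we know of use an unbounded state space \cite{GCB08} or nondeterministic automata \cite{HR00}. Here the system is deterministic, its state space is compact, and all parameters of the biological model may be perturbed independently.

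Our proof uses Minsky's counter programs \cite{Min67}. As in the theory of hybrid automata \cite{HKPV98}, an integer $n$ is stored as a clock value of order $2^{-n}$. The new step is to cancel the unknown perturbation \emph{exactly}. We arrange the invasions so that certain exponents are transformed by affine maps whose linear parts satisfy algebraic identities for all values of the parameters. Some of these linear parts have finite order, which allows us to remove the unknown translation parts by repetition. This last device is in the spirit of dynamical decoupling in quantum control \cite{VKL99}.

Section \ref{sec-results} contains the model and the main theorem. Its consequences are derived in Section \ref{sec-cons}, and its proof is given in Section \ref{sec-proof}. The Appendix collects the facts on computability that we use.

\section{Universality on the $\log K$-time scale}\label{sec-results}

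\subsection{Model}

The traits are the vertices of a finite, connected, undirected graph $\GG=(V,E)$, with graph distance $\dist$. The parameters are $\theta=(b_v,d_v,c_{v,w})_{v,w\in V}$. They are positive, and $r_v:=b_v-d_v>0$. We also fix a stochastic matrix $m$ such that $m(v,w)>0$ exactly when $v$ and $w$ are neighbours. The population $N^K=(N^K_v)_{v\in V}$ is the Markov process on $\N_0^V$ with transitions
\begin{align*}
N_v\to N_v+1&\quad\text{at rate}\quad (1-\mu_K)b_vN_v+\mu_K\sum_{w\in V}b_w\,m(w,v)N_w,\\
N_v\to N_v-1&\quad\text{at rate}\quad \Big(d_v+\frac1K\sum_{w\in V}c_{v,w}N_w\Big)N_v,
\end{align*}
where $\mu_K$ is given by \eqref{mu}. Throughout the paper we assume that
\[
\alpha>\diam\GG,\qquad \alpha\notin\N .
\]
As in \cite{CKS21}, population sizes are measured by their exponents
\[
\beta^K_v(t):=\frac{\log(1+N^K_v(t\log K))}{\log K}.
\]
The equilibrium density of the trait $v$ alone is $\bar n_v:=r_v/c_{v,v}$, and the invasion fitness of $w$ against $v$ is
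\[
f_{w,v}=f_{w,v}(\theta):=r_w-c_{w,v}\bar n_v .
\]
Let $\FF$ be the set of matrices $f$ with zero diagonal and nonzero off-diagonal entries for which \emph{invasion implies fixation}:
\begin{equation}\label{iif}
f_{w,v}>0\quad\Longrightarrow\quad f_{v,w}<0 .
\end{equation}
It is an open subset of $\R^{|V|(|V|-1)}$. Let $\FF_1$ be the subset where all entries lie in $(-1,1)$. Every $f\in\FF_1$ is obtained from the parameters
\begin{equation}\label{slice}
b_v=2,\qquad d_v=1,\qquad c_{w,v}=1-f_{w,v}.
\end{equation}

We call $\theta$ \emph{non-degenerate} if, for every nonempty $\mathbf v\subset V$, the system $\sum_{v\in\mathbf v}c_{u,v}n_v=r_u$, $u\in\mathbf v$, has a unique solution, and this solution satisfies $\sum_{v\in\mathbf v}c_{w,v}n_v\neq r_w$ for all $w\notin\mathbf v$. This excludes the zero set of a polynomial. The polynomial does not vanish when $r\equiv1$ and $c$ is the identity matrix. Hence non-degenerate parameters form an open set of full measure, both in the whole parameter space and within the family \eqref{slice}.

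\begin{definition}\label{def-limit}
Let $f\in\FF$ and $v_0\in V$. Set $s_0:=0$ and $\beta_w(0):=1-\dist(v_0,w)/\alpha$. Given the time $s_k$ and the \emph{resident} $v_k$, let
\begin{equation}\label{beta}
\beta_w(t):=\max_{u\in V}\Big[\beta_u(s_k)+(t-s_k)f_{u,v_k}-\frac{\dist(u,w)}{\alpha}\Big],\qquad s_k\le t\le s_{k+1},
\end{equation}
where $s_{k+1}$ is the first time strictly after $s_k$ at which $\beta_w=1$ for some $w\ne v_k$.
\begin{enumerate}
\item If there is exactly one such trait $w$, it is the next resident $v_{k+1}$.
\item If there are several, there is a \emph{tie} and the construction is abandoned.
\item If $s_{k+1}=\infty$, \emph{evolution stops} at $v_k$. This happens exactly when $f_{w,v_k}<0$ for all $w\neq v_k$, that is when $v_k$ is an ESC.
\end{enumerate}
The differences $s_{k+1}-s_k$ are called \emph{residence times}.
\end{definition}

Multiplying $f$ by a positive constant only changes the unit of time. Passing to the variables $\alpha(1-\beta_w)$ shows that the sequence of residents does not depend on $\alpha$ either.

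The next result is our only probabilistic input.

\begin{theorem}[{\cite[Theorem 2.2 and Proposition 2.3]{CKS21}}]\label{cks}
Let $\theta$ be non-degenerate with $f(\theta)\in\FF$. Assume that there is no tie, and that either evolution stops or $s_k\to\infty$. Assume that $\beta^K(0)\to\beta(0)$ and $N^K_{v_0}(0)/K\to\bar n_{v_0}$ in probability. Then $\beta^K\to\beta$ in probability, uniformly on compact time intervals. Moreover, for $s_k<t<s_{k+1}$ and $w\in V$,
\[
N_w^K(t\log K)/K\to\bar n_w\mathbf 1_{w=v_k}\quad\text{in probability}.
\]
\end{theorem}

Ties are one of four stopping conditions in \cite{CKS21}. The other three cannot occur here. Two of them concern vanishing exponents, whereas $\beta_w\geq1-\diam\GG/\alpha>0$. The last one is excluded by \eqref{iif}, under which fixation of the invader is the unique stable equilibrium of the two-type Lotka-Volterra system.

\subsection{Results}

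A \emph{counter program} $\Pi$ acts on two counters $n_1,n_2\in\N_0$. It is a finite list of instructions, one of which is \emph{halt}. Each of the others has one of the forms
\begin{itemize}
\item add one to $n_j$ and go to the instruction $\ell'$;
\item if $n_j=0$ go to $\ell'$, otherwise subtract one from $n_j$ and go to $\ell''$.
\end{itemize}
On input $n$, the program starts at its first instruction with $(n_1,n_2)=(n,0)$. Counter programs simulate arbitrary Turing machines, see Theorem \ref{minsky}. By a \emph{box} we mean a product of nonempty open intervals with rational endpoints.

\begin{theorem}\label{main}
For every counter program $\Pi$ there is an integer $D$ with the following property. Assume that $\GG$ has a vertex with at least $D$ neighbours. Then there are an initial trait $v_0$, distinct marker traits $w_\ell$, one for each instruction $\ell$, and for each $n\in\N_0$ a box $Q_n\subset\FF_1$, such that the following holds for \emph{every} $f\in Q_n$.
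\begin{itemize}
\item[(i)] There is no tie, and the sequence of residents does not depend on $f\in Q_n$. The finite residence times lie between two positive constants.
\item[(ii)] Let $\ell_1,\ell_2,\dots$ be the instructions executed by $\Pi$ on input $n$. Deleting all traits but the markers from the sequence of residents leaves
\[
w_{\ell_1},w_{\ell_1},w_{\ell_1},w_{\ell_1},\ w_{\ell_2},w_{\ell_2},w_{\ell_2},w_{\ell_2},\ \dots,
\]
except that the marker $\omega$ of the halting instruction is not repeated.
\item[(iii)] If $\Pi$ halts on input $n$, evolution stops at $\omega$. Otherwise there are infinitely many invasions, $s_k\to\infty$, and $\sup_{t\ge0}\beta_\omega(t)<1$.
\end{itemize}
The box $Q_n$ can be computed from $\Pi$, $\GG$ and $n$, and does not depend on $\alpha$. For complete graphs and hypercubes, $D$ can be taken proportional to the number of instructions.
\end{theorem}

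A graph with bounded degrees and diameter less than $\alpha$ has a bounded number of vertices. So, for given $\Pi$ and $\alpha$, the theorem applies to all but finitely many graphs of diameter less than $\alpha$. For the stochastic process we obtain the following statement.

\begin{corollary}\label{cor-stoch}
In the setting of Theorem \ref{main}, fix $n$. Every neighbourhood of the neutral parameters $b\equiv2$, $d\equiv1$, $c\equiv1$ contains a nonempty open set $\mathcal O\subset\R^{2|V|+|V|^2}$ such that, for all $\theta\in\mathcal O$, all $m$ and $\alpha$ as above, and initial conditions as in Theorem \ref{cks},
\[
\lim_{t\to\infty}\lim_{K\to\infty}\mathbb P\Big(N^K_\omega(t\log K)\geq\tfrac12\bar n_\omega K\Big)=
\begin{cases}1&\text{if $\Pi$ halts on input $n$},\\ 0&\text{otherwise.}\end{cases}
\]
\end{corollary}

\begin{proof}
Let $\mathcal O$ be the set of non-degenerate $\theta$ in the interior of the neighbourhood such that $f(\theta)\in\kappa Q_n$. It is open, and by \eqref{slice} it is nonempty for small $\kappa>0$. Now apply Theorems \ref{main} and \ref{cks}.
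\end{proof}

\begin{remark}
Both frequent mutations and asymmetric competition are needed. For $\alpha<1$, the same parameters give a finite Markov chain on the mutation time scale \cite{Cha06}. If $c_{v,w}=c_{w,v}$, then $f_{w,v}>0>f_{v,w}$ implies $r_w^2/c_{w,w}>r_v^2/c_{v,v}$, so there are fewer than $|V|$ invasions.
\end{remark}

\begin{remark}
As in \cite{CKS21}, the limit $K\to\infty$ is taken first. A counter value $n$ is stored in a difference of exponents of order $2^{-n}$, so a population with a given $K$ can only be expected to follow an initial part of the computation. Our graphs are large and our boxes are small, and we do not claim that computing populations are typical. Finally, the perturbations are those of the parameters of the model, and they are constant in time. There is therefore no conflict with \cite{Fra99,AB01}.
\end{remark}

\section{Consequences for the prediction of evolution}\label{sec-cons}

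\subsection{No algorithm, even for almost all parameters}

Fix a program $\Pi$ whose halting problem is undecidable (Theorem \ref{minsky}). In this subsection and the next, $\GG$ and $v_0$ are any fixed graph and initial trait to which Theorem \ref{main} applies for $\Pi$. For instance, $\GG$ can be any sufficiently large complete graph.

\begin{corollary}\label{cor-undec}
There is no algorithm for either of the following tasks.
\begin{itemize}
\item[(i)] Given a box $Q\subset\FF_1$ on which there is no tie and the sequence of residents is constant, decide whether evolution stops.
\item[(ii)] Given access to the binary expansions of the entries of $f$, decide correctly, for Lebesgue almost every $f\in\FF_1$, whether evolution stops.
\end{itemize}
\end{corollary}

\begin{proof}
An algorithm for (i), applied to $Q_n$, would decide whether $\Pi$ halts on input $n$.

Suppose that there is an algorithm for (ii). Given $n$, run it in parallel on all finite lists of digits that describe a dyadic box contained in $Q_n$. Since it answers for almost every $f\in Q_n$, one of these runs ends without asking for further digits. The answer of this run is given on a subset of $Q_n$ of positive measure. It is therefore the correct answer on $Q_n$, and we have again decided whether $\Pi$ halts.
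\end{proof}

\subsection{Random invasion fitnesses}

A real number is \emph{computable} if an algorithm can approximate it to any prescribed accuracy.

\begin{corollary}\label{cor-prob}
If $f$ is uniformly distributed on $\FF_1$, the probability that evolution stops is not computable.
\end{corollary}

\begin{proof}
Let $H_k$ be the set of $f\in\FF_1$ for which evolution stops after at most $k$ invasions, and let $H=\bigcup_kH_k$. These sets do not depend on $\alpha$, which we may take rational. By Definition \ref{def-limit}, $H_k$ is semi-algebraic, with a description over $\mathbb Q$ that can be computed from $k$. By Lemma \ref{volume}, both $\vol(H\cap Q_n)$ and $\vol(H\setminus Q_n)$ are increasing limits of sequences that are computable uniformly in $n$.

If their sum $\vol(H)$ were computable, we could also approximate $\vol(H\cap Q_n)$ from above, and hence to any prescribed accuracy. But this number is $\vol(Q_n)$ if $\Pi$ halts on input $n$, and $0$ otherwise. So $\vol(H)$ is not computable. Since $\vol(\FF_1)$ is rational, the claim follows.
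\end{proof}

\subsection{The robust evolutionary histories}

Let $a=(a_1,a_2,\dots)$ be an infinite sequence in a finite alphabet. We call $a$ a \emph{robust history} if there are a graph, an initial trait, a labelling of some of the traits by letters, and a nonempty open subset of $\FF$, on which there is no tie and the labels of the successive residents spell $a$, each letter four times in a row. Unlabelled residents are skipped.

\begin{corollary}\label{cor-hist}
A sequence is a robust history if and only if it is computable.
\end{corollary}

\begin{proof}
A nonempty open set contains a rational matrix $f$. For this $f$ and a rational $\alpha$, Definition \ref{def-limit} can be carried out in exact arithmetic. So robust histories are computable.

Conversely, take a Turing machine that prints $a$, and let $\Pi$ simulate it as in Theorem \ref{minsky}. Label the markers of the instructions that correspond to printing transitions by the printed letters, and apply Theorem \ref{main}(ii).
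\end{proof}

Thus finitely many competing traits can list the prime numbers, and they continue to do so if all their rates are slightly changed.

\subsection{Two examples}

\begin{example}[No time averages]\label{ex-average}
Let $\Pi$ alternate between two loops, starting from input $1$. The first loop empties $n_1$ and adds two to $n_2$ for each unit removed. The second does the same with the counters exchanged.

Let $I(t)$ be the time before $t$ during which the marker of the test in the first loop is resident, and let $t_k$ be the end of the $k$-th pass through a loop. In our construction each instruction takes a bounded number of invasions. By Theorem \ref{main}(i), $t_k-t_{k-1}$ is therefore of order $2^k$. So there is $\kappa>0$ such that, for odd $k$,
\[
I(t_k)\geq\kappa t_k,\qquad I(t_{k+1})=I(t_k),\qquad t_{k+1}\geq(1+\kappa)t_k .
\]
Hence $I(t)/t$ has no limit, for any $f\in Q_1$. Divergent time averages are classical near attracting heteroclinic cycles \cite{Gau92}, where residence times grow geometrically. Here they are bounded.
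\end{example}

\begin{example}[An unprovable fate]\label{ex-zfc}
Let $\Pi$ search for a contradiction in the axioms of set theory ZFC, and halt if it finds one. If ZFC is consistent, evolution goes on forever for every $f\in Q_0$. By G\"odel's second incompleteness theorem, ZFC does not prove this for any rational $f\in Q_0$.
\end{example}

\section{Proof of Theorem \ref{main}}\label{sec-proof}

The proof has five parts.
\begin{enumerate}
\item On a set of equidistant traits, the only effect of mutation is a common lower bound for the exponents. A trait that is pushed down to this bound forgets its past exactly.
\item Using this, we show that the exponents can emulate an abstract \emph{clock machine}. Perturbing $f$ perturbs the numerical constants of the machine, but not its layout.
\item We show that seven affine maps of $\R^3$, with prescribed linear parts and arbitrary translation parts, generate two exact counters.
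\item We build a clock machine that executes such maps for all values of its constants near nominal ones.
\item We show that this machine executes the maps in the order required by $\Pi$.
\end{enumerate}

\subsection{Reduction to levels}

Let $S$ be a finite set, $v_0\in S$, and $f$ a matrix indexed by $S$. The \emph{level process} $(z_w)_{w\in S}$ starts from $z_{v_0}=1$ and $z_w=0$ for $w\ne v_0$, with resident $v_0$. While $v$ is resident, each $z_w$ moves with slope $f_{w,v}$, but does not go below $0$. The first other trait to reach level $1$ becomes the resident.

\begin{lemma}\label{lem-level}
Let $S\subset V$ contain $v_0$, and assume that any two distinct traits of $S$ are at the same distance $j\in\{1,2\}$. Let $f\in\FF$ satisfy $f_{u,v}<0$ for all $u\notin S$, $v\in S$. Then, as long as $\beta$ is defined, $\beta_u\le1-1/\alpha$ for $u\notin S$, and
\[
\beta_w(t)=1-\frac j\alpha\big(1-z_w(\alpha t/j)\big)\qquad\text{for }w\in S .
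\]
\end{lemma}

\begin{proof}
Both claims hold at time $0$. Assume that they hold at time $s_k$, so that $v_k\in S$. On $[s_k,s_{k+1}]$, the function $\beta_u(s_k)+(t-s_k)f_{u,v_k}$ is at most $1$ for all $u$, and at most $1-1/\alpha$ for $u\notin S$. By \eqref{beta}, this gives the first claim.

For $w\in S\setminus\{v_k\}$, the same bounds show that every term with $u\neq w$ in \eqref{beta} is at most $1-j/\alpha$. Equality holds for $u=v_k$. Thus
\[
\beta_w(t)=\max\big\{\beta_w(s_k)+(t-s_k)f_{w,v_k},\,1-j/\alpha\big\},
\]
which is the second claim.
\end{proof}

\subsection{Clock machines}

\begin{definition}
The \emph{layout} of a clock machine consists of a finite set of \emph{modes} with an initial mode $h_0$, a finite set of \emph{clocks} with a final clock $\omega$ and, for each clock $C\neq\omega$, a mode $h(C)$ and a set of clocks $\Res(C)$ that contains $C$.

A \emph{calibration} $\gamma$ consists of real speeds $\lambda(A,h)$, real constants $e(A,C)$ and initial values $y_A(0)$, for all modes $h$ and all clocks $A$ and $C\neq\omega$.

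The machine runs as follows. In mode $h$, the value $y_A$ of each clock decreases at speed $\lambda(A,h)$. When $y_C$ reaches $0$, the clock $C$ \emph{rings}. If $C=\omega$, the run ends. Otherwise, each $A\in\Res(C)$ is \emph{reset} to the value $e(A,C)$, each $A\notin\Res(C)$ is \emph{shifted} to $y_A+e(A,C)$, and the mode becomes $h(C)$.

The run is \emph{$\eta$-safe} if all values, and all waiting times until the next ring, are at most $1/\eta$, and if the following values are at least $\eta$: the initial values, all values just after a ring other than that of $\omega$, and the values of the other clocks just before a clock rings.
\end{definition}

\begin{lemma}\label{lem-real}
Fix a layout, $\eta>0$, and a calibration $\gamma^0$ whose reset values and initial values lie in $[\eta,1/\eta]$. There are a finite set $S$ that depends only on the layout and contains the clocks, an element $v_0\in S$, a matrix $f^0$ indexed by $S$, and a rational map $\Gamma$ from a neighbourhood $\mathcal U$ of $f^0$ to the calibrations, with the following properties.
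\begin{itemize}
\item[(i)] $\Gamma(f^0)=\gamma^0$, and $f^0$ satisfies \eqref{iif}.
\item[(ii)] Let $f\in\mathcal U$, and assume that the run with calibration $\Gamma(f)$ is $\eta$-safe. Then the level process has no tie, and its finite residence times lie between two positive constants. Its sequence of residents is determined by the sequence of rings, and the clocks become resident in the order in which they ring. If $\omega$ rings, it stays resident forever. Otherwise $\sup_tz_\omega(t)<1$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $S$ consist of the clocks and of the following \emph{relays}: a trait $v_0$, the modes, and two traits $C',C''$ for each clock $C\ne\omega$. A ring of $C$ will correspond to the succession of residents $C,C',C'',h(C)$. Let $\Lambda:=2/\eta$. We represent the value $y_A$ by the level $z_A=1-y_A/\Lambda$, so that safe values correspond to levels in $[1/2,1]$.

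For a relay $w$, set $f^0_{w,v}:=1$ if $(w,v)$ is one of the pairs
\[
(h_0,v_0),\qquad(C',C),\qquad(C'',C'),\qquad(h(C),C''),
\]
and $f^0_{w,v}:=-2$ for all other $v\neq w$. For a clock $A$, the off-diagonal entries are
\begin{gather*}
f^0_{A,v_0}:=1-\frac{y^0_A(0)}\Lambda,\qquad f^0_{A,h}:=\frac{\lambda^0(A,h)}\Lambda,\qquad f^0_{A,\omega}:=-2,\qquad f^0_{A,C}:=0\quad(C\ne\omega),\\
(f^0_{A,C'},f^0_{A,C''}):=\begin{cases}(-2,\ 1-e^0(A,C)/\Lambda)&\text{if }A\in\Res(C),\\ (0,\ -e^0(A,C)/\Lambda)&\text{otherwise.}\end{cases}
\end{gather*}
The transposes of the four types of positive entries in the rows of relays equal $-2$; for $(C',C)$ this uses $C\in\Res(C)$. The rows of clocks can be positive only in the columns $v_0$, $h$ and $C''$, and the transposed entries again equal $-2$. Hence $f^0$ satisfies \eqref{iif}.

For $f$ near $f^0$ and a clock $C\neq\omega$, put $\tau_0=1/f_{C',C}$, $\tau_1=1/f_{C'',C'}$ and $\tau_2=1/f_{h(C),C''}$. These numbers are close to $1$. Define $\Gamma(f)$ by
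\begin{gather*}
y_A(0):=\Lambda\big(1-f_{A,v_0}/f_{h_0,v_0}\big),\qquad \lambda(A,h):=\Lambda f_{A,h},\\
e(A,C):=\begin{cases}\Lambda(1-\tau_2f_{A,C''})&\text{if }A\in\Res(C),\\ -\Lambda(\tau_0f_{A,C}+\tau_1f_{A,C'}+\tau_2f_{A,C''})&\text{otherwise.}\end{cases}
\end{gather*}
Then $\Gamma(f^0)=\gamma^0$.

To prove (ii), we show by induction that, whenever a mode $h$ becomes resident, the levels of the clocks represent their values in the run, and all relays except $h$ and the previous resident are at level $0$. This holds when $h_0$ replaces $v_0$, at time $1/f_{h_0,v_0}$. The induction step has four phases.

\emph{Resident $h$.} No relay rises. The clocks move as in the run until one of them, say $C$, rings. This takes a time between $\eta/\max|\lambda|$ and $1/\eta$. The other clocks then have levels in $[1/2,1-\eta/\Lambda]$. If $C=\omega$, all fitnesses against $C$ are negative and $C$ stays resident. Assume that $C\neq\omega$.

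\emph{Resident $C$.} The relay $C'$ rises from $0$ to $1$ in time $\tau_0$. All other relays end at level $0$, since their slopes are close to $-2$. If $\mathcal U$ is small, the other clocks move by less than $\eta/(4\Lambda)$.

\emph{Resident $C'$.} The relay $C''$ rises from $0$ to $1$ in time $\tau_1$. The clocks in $\Res(C)$ fall to $0$. The others again move by less than $\eta/(4\Lambda)$, so they reach neither $0$ nor $1$.

\emph{Resident $C''$.} The relay $h(C)$ rises from $0$ to $1$ in time $\tau_2$, and $C'$ falls to $0$. By the definition of $e(A,C)$, each clock moves linearly to the level that represents its value after the ring. This level lies in $[1/2,1-\eta/\Lambda]$, so no clock reaches $1$ on the way.

This completes the induction. It also shows that $z_\omega\le1-\eta/(2\Lambda)$ if $\omega$ never rings.
\end{proof}

From now on we must allow \emph{all} entries of the calibration to be perturbed, including the speeds and shifts whose nominal value is zero. In particular, a clock is never at rest.

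\subsection{Exact counters from inexact affine maps}\label{sec-alg}

For $\rho\in(0,1)$, we consider seven linear maps $L_\sigma$ of $\R^3$, indexed by the \emph{actions} $\sigma$ in the following table. Here $j\in\{1,2\}$. The last column is used in Section \ref{sec-machine}.
\[
\begin{array}{c|l|l}
\sigma&L_\sigma x&\text{assignments}\\ \hline
R_1&(x_2-x_1,\ x_3-x_1,\ -x_1)&X_0\leftarrow X_1,\ X_1\leftarrow X_2,\ X_2\leftarrow X_3,\ \text{clear }X_3\\
R_2&(x_3-x_2,\ x_1-x_2,\ -x_2)&X_0\leftarrow X_2,\ X_2\leftarrow X_1,\ X_1\leftarrow X_3,\ \text{clear }X_3\\
Z&(x_2-x_1,\ -x_1,\ 0)&X_0\leftarrow X_1,\ X_1\leftarrow X_2,\ \text{clear }X_2,X_3\\
P_j&x\text{ with $x_j$ and $x_3$ exchanged}&X_4\leftarrow X_j,\ X_j\leftarrow X_3,\ X_3\leftarrow X_4\\
W&(x_1,\ x_2,\ \rho x_3)&X_3\leftarrow\rho X_3\\
U&(x_1,\ x_2,\ \rho^{-1}x_3)&X_3\leftarrow\rho^{-1}X_3
\end{array}
\]
In each row, $L_\sigma x$ is obtained by starting from $(X_0,X_1,X_2,X_3)=(0,x_1,x_2,x_3)$, performing the assignments from left to right, and then subtracting $X_0$ from $X_1,X_2,X_3$. To clear a variable means to set it to zero.

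Let $g_\sigma(x):=L_\sigma x+u_\sigma$, where the vectors $u_\sigma\in\R^3$ are arbitrary. A \emph{word} is a finite sequence of actions. It acts by the corresponding composition of the maps $g_\sigma$.

\begin{lemma}\label{lem-alg}
\begin{itemize}
\item[(i)] For $L\in\{L_{R_1},L_{R_2}\}$ we have $I+L+L^2+L^3=0$. The fourth power of any affine map with linear part $L$ is the identity.
\item[(ii)] For $j\in\{1,2\}$ there are words $\mathrm{Inc}_j$ and $\mathrm{Dec}_j$, independent of $\rho$ and $u$, that leave $x_{3-j}$ unchanged, replace $x_3$ by $(u_Z)_3$, and act on $x_j$ by
\[
x_j\mapsto x_j^*+\rho\,(x_j-x_j^*)\qquad\text{and}\qquad x_j\mapsto x_j^*+\rho^{-1}(x_j-x_j^*),
\]
respectively. The number $x_j^*$ is linear in $u$, with coefficients that are rational functions of $\rho$ without poles in $(0,1)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Identify $x$ with the class of $(0,x_1,x_2,x_3)$ in $\R^4/\R(1,1,1,1)$. Then $L$ is induced by a cyclic permutation of the four coordinates. Hence $L^4=I$ and $I+L+L^2+L^3=0$. The fourth power of $x\mapsto Lx+u$ is $x\mapsto L^4x+(I+L+L^2+L^3)u=x$.

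(ii) The same argument with three coordinates shows that $g_Z^3(x)=(x_1,x_2,(u_Z)_3)$.

Next, the \emph{inverses} of $g_{P_1}$, $g_{P_2}$ and $g_W$ are given by words. Indeed, for $\sigma=P_1,P_2,W$, let $\bar\sigma=P_1,P_2,U$, respectively. The map $g_{R_1}g_{\bar\sigma}g_\sigma$ has linear part $L_{R_1}$, so (i) gives
\[
g_\sigma^{-1}=(g_{R_1}g_{\bar\sigma}g_\sigma)^3g_{R_1}g_{\bar\sigma}.
\]
Therefore the commutator $A_j:=g_W^{-1}g_{P_j}^{-1}g_Wg_{P_j}$ and its inverse are given by words. Each of the four factors acts on $x_{3-j}$ by a translation, and these translations cancel. The linear part of $A_j$ multiplies $x_j$ by $\rho$ and $x_3$ by $\rho^{-1}$. So $A_j$ acts on $x_j$ by $x_j\mapsto\rho x_j+\zeta_j$, where $\zeta_j$ is linear in $u$ and a Laurent polynomial in $\rho$. Take $x_j^*:=\zeta_j/(1-\rho)$, $\mathrm{Inc}_j:=g_Z^3A_j$ and $\mathrm{Dec}_j:=g_Z^3A_j^{-1}$.
\end{proof}

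We now translate $\Pi$ into a directed \emph{control graph}. Each node carries at most one action, and a node without action is called \emph{idle}. Each instruction has an idle \emph{entry node}.
\begin{itemize}
\item The entry node of the halting instruction has no successor.
\item For an instruction that increases $n_j$, a path of new nodes leads from its entry node to that of $\ell'$. Their actions form the word $\mathrm{Inc}_j$.
\item For an instruction that tests $n_j$, the entry node is followed by a \emph{test node} with action $R_j$, from which two paths of new nodes start. The \emph{zero branch} carries $R_j,R_j,R_j$ and leads to the entry node of $\ell'$. The other branch carries $R_j,R_j,R_j$ followed by $\mathrm{Dec}_j$, and leads to the entry node of $\ell''$.
\end{itemize}
Finally, we subdivide every edge by two new idle nodes. Let $\Out(q)$ be the set formed by the successors of the node $q$ and by its action, if it has one. Because of the subdivision, every test node has a unique predecessor, which is idle, and
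\begin{equation}\label{disjoint}
\Out(q')\cap\big(\Out(q)\cup\{q\}\big)=\emptyset\qquad\text{for every edge }q\to q'.
\end{equation}

Actions and nodes are together called \emph{symbols}. Keeping track of the current node requires rings, and these disturb the data. To cancel the disturbance, we give each non-halting node $q$ the same assignments as $R_1$, so that $L_q:=L_{R_1}$. A visit to $q$ will consist in executing the symbol $q$ four times, and then its action once. In this way an instruction takes at most $J$ symbols, where $J$ is an absolute constant. We fix
\[
\delta:=\frac{3^{-J-1}}{100},\qquad \eta:=\frac\delta{16}.
\]

\subsection{Construction of the machine and execution of one symbol}\label{sec-machine}

We describe a layout and a nominal calibration $\gamma^0$.

\medskip\noindent\textbf{Steps.}
Each symbol $\sigma$ other than the halting node is divided into $p(\sigma)$ \emph{steps}. A step has a mode, $\ma$ or $\mb$, and a \emph{source} clock.
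\begin{itemize}
\item An assignment $X_k\leftarrow X_i$ consists of two steps in mode $\ma$, with sources $X_i$ and then $Y_k$.
\item The assignment $X_3\leftarrow\rho X_3$ consists of two steps with sources $X_3,Y_3$ and modes $\mb,\ma$. The assignment $X_3\leftarrow\rho^{-1}X_3$ has the same sources, with modes $\ma,\mb$.
\item After its assignments, every symbol has a last step, with mode $\ma$ and source $X_0$. Clearing is done at the beginning of this step.
\end{itemize}

\medskip\noindent\textbf{Clocks.}
There are \emph{registers} $X_0,\dots,X_4$, \emph{buffers} $Y_0,\dots,Y_4$, and three clocks $M,G_1,G_2$. Each symbol $\sigma$ has a \emph{flag} $F_\sigma$, and each of its steps has a \emph{timer} $T_{\sigma,k}$, $1\le k\le p(\sigma)$. The final clock $\omega$ is the flag of the halting node. The flag of the first node of a zero branch is called a \emph{sensor}.

\medskip\noindent\textbf{Modes.}
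There are four modes. Their nonzero nominal speeds are the following.
\begin{center}
\begin{tabular}{c|l}
$\ma$&registers, buffers, timers and sensors have speed $1$\\
$\mb$&registers and timers have speed $1$, buffers have speed $1/2$\\
$\ret$&$M$, $G_1$ and $G_2$ have speed $1$\\
$\sel$&flags and timers have speed $1$
\end{tabular}
\end{center}

\medskip\noindent\textbf{Rings.}
Clocks that are not mentioned are shifted, with nominal shift $0$.
\begin{center}
\begin{tabular}{l|p{9.3cm}|c}
clock&effect of its ring&new mode\\ \hline
$X_i$, $i\geq1$&reset $X_i$ and all buffers to $100$, $G_1$ to $3$, $G_2$ to $4$&$\ret$\\
$Y_i$&reset $Y_i$ and $X_i$ to $100$, $G_1$ to $3$, $G_2$ to $4$&$\ret$\\
$M$&reset $M$ to $100$; shift $G_2$ by $-2$&$\ret$\\
$G_i$&reset $G_1$ and $G_2$ to $100$&$\mathsf m_i$\\
$X_0$&reset $X_0$ and all timers to $100$; shift $X_1,X_2,X_3$ by $1$, the sensors by $-79$ and the other flags by $-80$&$\sel$\\
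$F_\sigma\ne\omega$&reset $F_\sigma$ to $100$; shift the other flags by $100$ and $T_{\sigma,1}$ by $-70$&$\sel$
\end{tabular}
\end{center}
The ring of $T_{\sigma,k}$ opens step $k$ of $\sigma$ and switches to the mode of this step. It has the following effects.
\begin{itemize}
\item[(T1)] It resets $M,G_1,G_2$ and all timers to $100$, with two exceptions. If $k<p(\sigma)$, then $T_{\sigma,k+1}$ is reset to $3$. If the step has mode $\mb$, then $M$ is reset to $1$.
\item[(T2)] If $k=1$, it resets $X_0$, $X_4$ and the buffers to $100$. If $k=p(\sigma)$, it resets the registers that are to be cleared to $100$.
\item[(T3)] It shifts each remaining register and buffer by a constant. The constant is the one that, in the nominal run with zero data, brings the clock to $1$ if it is the source of step $k$, and to $100$ otherwise. These constants are determined in the proof of Lemma \ref{lem-symbol}.
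\item[(T4)] If $k>1$ and step $k-1$ has mode $\ma$, it shifts the sensors by $3$. If $k=1$, it applies the charging rule below. There, \emph{setting} a charge to $\chi$ means resetting the flag to $100-\chi$, and \emph{raising} it by $\chi$ means shifting the flag by $10-\chi$.
\end{itemize}

\medskip\noindent\textbf{Charging rule.}
An action sets the charge of its own flag to $0$ and raises all other charges by $0$. A node $q$ does the following.
\begin{itemize}
\item It sets its own charge to $13$.
\item It raises the charge of its action, if it has one, by $4$.
\item It raises the charge of each successor by $7/2$, or by $7/2-3\delta/16$ if the flag of this successor is a sensor.
\item It sets all other charges to $0$.
\end{itemize}

\medskip\noindent\textbf{Initial state.}
The initial mode is $\ma$. The initial values are $1$ for $X_0$, $100+2^{-n}\delta$ for $X_1$, $100+\delta$ for $X_2$, $86$ for the flag of the entry node of the first instruction, and $100$ for all other clocks. The input $n$ appears only here.

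\medskip
Now let $\gamma$ be any calibration whose entries differ from those of $\gamma^0$ by at most $\eps$. We write $O(\eps)$ for quantities bounded by $\eps$ times a constant that depends only on $\Pi$. We observe the machine just after the rings of $X_0$. At these moments we define the \emph{data} $x\in\R^3$ and the \emph{charges} by
\[
x_i:=\frac{y_{X_i}-100}{\lambda(X_i,\ma)},\qquad \chi_\sigma:=20-y_{F_\sigma}.
\]
The machine is \emph{ready} at such a moment if $|x|_\infty\le1/100$, all charges lie in $[-1,17]$, and $X_4,M,G_1,G_2$ and the buffers have values in $[50,150]$. The symbol $\sigma$ \emph{leads} if $\chi_\sigma\geq12$ and $\chi_\sigma$ exceeds every other charge by at least $\delta/8$. We put
\begin{equation}\label{rho}
\rho:=\frac{\lambda(Y_3,\mb)\,\lambda(X_3,\ma)}{\lambda(X_3,\mb)\,\lambda(Y_3,\ma)}=\frac12+O(\eps).
\end{equation}

The next lemma is the core of the proof. Note that its part (ii) has no error term.

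\begin{lemma}\label{lem-symbol}
Let $\eps$ be small enough. Assume that the machine is ready and that $\sigma$ leads. Then $F_\sigma$ rings next, and all other clocks are at least $\eta$ at that moment. If $F_\sigma\ne\omega$, the following holds.
\begin{itemize}
\item[(i)] The sequence of rings up to the next ring of $X_0$ depends only on $\sigma$, and contains no further ring of a flag. This part of the run is $\eta$-safe. At its end, $X_4,M,G_1,G_2$ and the buffers again have values in $[50,150]$.
\item[(ii)] The new data are exactly $L_\sigma x+u_\sigma$, with $\rho$ given by \eqref{rho}. The vector $u_\sigma$ depends only on $\sigma$ and $\gamma$, and $u_\sigma=O(\eps)$.
\item[(iii)] Up to $O(\eps)$, the new charges are obtained by applying the charging rule and then adding $x_0$ to the charge of every sensor. Here $x_0=x_i$ if $\sigma$ contains the assignment $X_0\leftarrow X_i$, and $x_0=0$ otherwise.
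\end{itemize}
\end{lemma}

\begin{proof}
\emph{The nominal run.} We first take $\gamma=\gamma^0$. In mode $\sel$, the flag $F_\sigma$ rings at time $20-\chi_\sigma\le8$, when all other flags are at least $\delta/8$. After this ring the flags are far from $0$, and $T_{\sigma,1}$ rings when the total time spent in mode $\sel$ is $30$. A flag other than $F_\sigma$ that had charge $\chi$ then has the value $90-\chi$. So (T4) brings every flag to $100$ minus its updated charge. The registers have not moved, so in (T3) the source is shifted by $-99$ and the other registers by $0$.

Consider a step $k<p(\sigma)$ with mode $h$ and source $C$. The source starts at $1+\xi$, where, by induction over the steps, $\xi$ is a coordinate of $x$ or half of one. It rings at time $(1+\xi)/\lambda(C,h)$, which is within $1/10$ of $1$ or of $2$. The machine then makes a detour through the mode $\ret$.
\begin{itemize}
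\item If $h=\ma$, then $M=100$. The clock $G_1$ rings after time $3$, when $G_2=1$.
\item If $h=\mb$, then $M=1$. The clock $M$ rings after time $1$ and shifts $G_2$ from $3$ to $1$. One unit of time later $G_2$ rings, when $G_1=1$.
\end{itemize}
In both cases the machine returns to the mode $h$, and $T_{\sigma,k+1}$ rings when the total time spent in mode $h$ is $3$. A register or buffer $A$ that was reset by $C$ now has the value
\[
100-\lambda(A,h)\Big(3-\frac{1+\xi}{\lambda(C,h)}\Big).
\]
Every other register, buffer or flag $A$ has lost $3\lambda(A,h)$. Taking $x=0$ determines the constants in (T3) for $T_{\sigma,k+1}$, and (T4) restores the sensors.

In the last step, $X_0$ starts at $1+x_0$ and rings at time $1+x_0$. The registers and the sensors lose this amount. With the shifts made by $X_0$, we obtain (iii) without error, and $x=0$ is mapped to $0$. Throughout, all values and waiting times are at most $200$, and the lower bounds required for safety hold with $\delta/8=2\eta$ in place of $\eta$.

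\emph{Perturbation.} For a given finite sequence of rings, the ringing times and the clock values are rational functions of $\gamma$ and of the starting values. Their denominators are products of speeds whose nominal values are $1$ or $1/2$. The starting values range over a bounded set. Hence replacing $\gamma^0$ by $\gamma$ changes these quantities by $O(\eps)$. Given the margins found above, the order of the rings does not change for small $\eps$. This proves the first assertion, (i) and (iii).

\emph{Exactness.} Call a quantity \emph{fixed} if it depends only on $\gamma$, on $\sigma$ and on the position in the sequence of rings, but not on the starting values. We use the following observation. Between the last reset of a clock $C$ and its ring,
\begin{equation}\label{budget}
\sum_h\lambda(C,h)\times(\text{total time spent in mode }h)=\text{reset value}+\text{sum of the shifts received},
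\end{equation}
and the right-hand side is fixed. The times between individual rings need not be fixed.

The timer $T_{\sigma,1}$ was reset by $X_0$, and only the mode $\sel$ is used until it rings. By \eqref{budget}, the total time in this mode is fixed, whatever the moment at which $F_\sigma$ rings. So $X_1,X_2,X_3$ change by fixed amounts before the first step.

Consider again a step $k<p(\sigma)$ with mode $h$ and source $C$, and let $y$ be the value of $C$ at the beginning of the step. The detour ends with the ring of $G_1$ or $G_2$, which were reset at its beginning. By \eqref{budget}, its duration is fixed, whatever the moment at which $M$ may ring. The timer $T_{\sigma,k+1}$ was reset at the beginning of the step. By \eqref{budget} again, the total time $\tau$ spent in mode $h$ during the step is fixed. Consequently, every register or buffer that is not reset by $C$ changes by a fixed amount.

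A register or buffer $A$ that is reset by $C$ subsequently spends the time $\tau-y/\lambda(C,h)$ in mode $h$. It therefore ends the step with the value
\begin{equation}\label{copy}
\frac{\lambda(A,h)}{\lambda(C,h)}\,y+\text{a fixed amount}.
\end{equation}
Let us measure each register and buffer $A$ by $\hat y_A:=y_A/\lambda(A,\ma)$. In these units, the factor in \eqref{copy} is $1$ whenever $h=\ma$. For $h=\mb$, it is $\rho$ if $(C,A)=(X_3,Y_3)$, and $\rho^{-1}$ if $(C,A)=(Y_3,X_3)$. So, up to fixed additive constants, each pair of steps performs its assignment on the variables $\hat y$. It also overwrites the register that is read, but in the table of Section \ref{sec-alg} this register is not used again before it is assigned or cleared. Cleared registers have fixed values, and so has $X_0$ if nothing is assigned to it.

Finally, the last step has duration $\hat y_{X_0}$ and takes place in mode $\ma$. So it subtracts exactly $\hat y_{X_0}$ from $\hat y_{X_1},\hat y_{X_2},\hat y_{X_3}$, after which the ring of $X_0$ adds fixed amounts. Hence the new data are $L_\sigma x+u_\sigma$ with $u_\sigma$ fixed. Comparison with the nominal run for $x=0$ gives $u_\sigma=O(\eps)$.
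\end{proof}

\subsection{Execution of the program}

We say that the machine \emph{arrives at the node $q$} if it is ready, $q$ leads, and the flags of the symbols in $\Out(q)$ have charge $O(\eps)$, except that a sensor among them has charge $-x_3+O(\eps)$. The implicit constant is that of the error produced by two applications of Lemma \ref{lem-symbol}(iii), enlarged if necessary to cover the first ring of $X_0$.

\begin{lemma}\label{lem-node}
Let $\eps$ be small enough, and let the machine arrive at a non-halting node $q$ with data $x$. Assume that the data remain bounded by $1/100$ when the maps of Lemma \ref{lem-symbol}(ii) for $q,q,q,q$ and the action of $q$ are applied in turn. If $q$ tests $n_j$, assume also that
\[
|x_j-x_3-3\delta/4|\geq\delta/5 .
\]
Then the machine executes $q$ four times, which leaves the data exactly unchanged. It then executes the action of $q$, if there is one, and arrives at a successor of $q$. If $q$ tests $n_j$, it takes the zero branch if and only if $x_j-x_3>3\delta/4$.
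\end{lemma}

\begin{proof}
We apply Lemma \ref{lem-symbol} repeatedly. After $i$ executions of $q$, $1\le i\le4$, the charges are, up to an error less than $1/10$,
\[
13\text{ for }q,\qquad 4i\text{ for its action},\qquad 7i/2\text{ for its successors},\qquad 0\text{ for all other symbols}.
\]
So $q$ leads again for $i\le3$, and it is executed four times. The vector $u_q$ is the same each time, so the data return to $x$ by Lemma \ref{lem-alg}(i).

If $q$ has an action, this action now leads with charge close to $16$. It is executed and its charge drops to about $0$. The other charges remain within $1/10$ of the values above. The successors have charges close to $14$, so a unique successor leads.

Suppose that $q$ tests $n_j$. The flag of the nonzero branch has charge $14+O(\eps)$. The sensor has gained the first coordinate of the data at each execution of $q$, and $x_j$ at the execution of $R_j$. By Lemma \ref{lem-alg}(i), its charge is
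\[
-x_3+4\Big(\frac72-\frac{3\delta}{16}\Big)+\sum_{i=0}^3(L_{R_1}^ix)_1+x_j+O(\eps)=14+x_j-x_3-\frac{3\delta}4+O(\eps).
\]
Since $\delta/5>\delta/8$, the announced successor leads.

Let $q'$ be the leading successor. By \eqref{disjoint}, the charges of the symbols in $\Out(q')$ were set to $0$ by the fourth execution of $q$, and at most one further symbol has been executed since. So they are $O(\eps)$, unless one of the flags is a sensor. In that case $q'$ is a test node and $q$ is idle. The sensor has then gained $(L_{R_1}^3x)_1+O(\eps)$, and $(L_{R_1}^3x)_1=(L_{R_1}^{-1}x)_1=-x_3$. As these flags have been reset, their errors come from at most two symbols and do not depend on the errors at the arrival at $q$. Hence the machine arrives at $q'$.
\end{proof}

The first clock to ring is $X_0$. The machine then arrives at the entry node of the first instruction, with data $x^{\mathrm{in}}=(2^{-n}\delta,\delta,0)+O(\eps)$. Let $x_1^*,x_2^*$ be the numbers of Lemma \ref{lem-alg} for the values of $\rho$ and $u_\sigma$ given by Lemma \ref{lem-symbol}, and set
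\[
\delta_1:=\rho^{-n}(x^{\mathrm{in}}_1-x_1^*),\qquad \delta_2:=x^{\mathrm{in}}_2-x_2^* .
\]
For $\gamma=\gamma^0$ we have $\rho=1/2$, $x_j^*=0$ and $\delta_j=\delta$. We can therefore fix $\eps>0$, depending only on $\Pi$ and $n$, such that the preceding lemmas apply and
\begin{equation}\label{small}
|\rho-\tfrac12|\le\frac1{100},\qquad |\delta_j-\delta|,\ |x_j^*|,\ |x_3^{\mathrm{in}}|,\ |u_\sigma|_\infty\le\frac\delta{100}
\end{equation}
for all $j$ and $\sigma$.

\begin{lemma}\label{lem-run}
For every calibration within $\eps$ of $\gamma^0$, the run is $\eta$-safe and has the same sequence of rings. The machine arrives at the entry nodes of the instructions executed by $\Pi$ on input $n$, in order, and at no other entry nodes. If the counters are $(n_1,n_2)$ before an instruction, the data at the corresponding arrival satisfy
\begin{equation}\label{invariant}
x_j=x_j^*+\rho^{n_j}\delta_j\quad(j=1,2),\qquad |x_3|\le\delta/100 .
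\end{equation}
\end{lemma}

\begin{proof}
We use induction on the number of executed instructions. At the first arrival, \eqref{invariant} holds by the definition of $\delta_1$ and $\delta_2$.

Assume that it holds at some arrival. Then $|x|_\infty\le2\delta$. Each $L_\sigma$ has norm at most $3$ for $|\cdot|_\infty$, and $|u_\sigma|_\infty\le\delta$. So during the next $J$ symbols the data are bounded by $3^{J+1}\delta=1/100$, as Lemma \ref{lem-node} requires.

If the instruction increases $n_j$, the machine follows the corresponding path and applies $\mathrm{Inc}_j$ to the data. By Lemma \ref{lem-alg}(ii), \eqref{invariant} holds at the next entry node, with $n_j+1$ in place of $n_j$.

If the instruction tests $n_j$, the data are unchanged on arrival at the test node. By \eqref{small} and \eqref{invariant},
\[
x_j-x_3\geq0.97\,\delta\quad\text{if }n_j=0,\qquad x_j-x_3\le0.54\,\delta\quad\text{if }n_j\geq1 .
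\]
So Lemma \ref{lem-node} applies and the correct branch is taken. In both cases $R_j$ is executed four times in all, which restores the data. On the nonzero branch $\mathrm{Dec}_j$ follows, and \eqref{invariant} holds with $n_j-1$ in place of $n_j$.

If the instruction is \emph{halt}, then $\omega$ rings.

The sequence of executed symbols thus depends only on $\Pi$ and $n$. By Lemma \ref{lem-symbol}(i), so does the sequence of rings, and the run is $\eta$-safe.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Lemma \ref{lem-real} to the machine of Section \ref{sec-machine}. The set $S$ does not depend on $n$, and its size is at most proportional to the number of instructions. Let $w_\ell$ be the flag of the entry node of $\ell$.

Take $D=4^{|S|}$. By Ramsey's theorem, any $D$ neighbours of a vertex include $|S|$ that are pairwise adjacent or pairwise non-adjacent. Their mutual distances are then all equal to $1$ or all equal to $2$. For complete graphs and hypercubes, $D=|S|$ suffices. We identify $S$ with such a set of vertices, and extend $f^0$ to $V$ by giving all new off-diagonal entries the value $-2$.

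For a small rational $\eps'\in(0,1)$, let $Q$ be the set of matrices with zero diagonal such that
\[
f^0_{w,v}-\eps'<f_{w,v}<f^0_{w,v}\qquad\text{for all }w\ne v .
\]
If $\eps'$ is smaller than every positive entry of $f^0$, then $Q\subset\FF$ by Lemma \ref{lem-real}(i). If $\eps'$ is small enough, the restriction to $S$ of each $f\in Q$ lies in $\mathcal U$, and $\Gamma(f)$ is within $\eps$ of $\gamma^0$. Lemmas \ref{lem-run}, \ref{lem-real}(ii) and \ref{lem-level} then give (i)--(iii) for all $f\in Q$. For (ii), note that the flag of a non-halting node rings exactly four times at each visit. The box $Q_n:=\frac14Q$ lies in $\FF_1$ and has the same properties.

It remains to see that $Q_n$ is computable. The layout, $\gamma^0$ and $f^0$ are explicit and rational. We imposed finitely many smallness conditions on $\eps$ and $\eps'$. Each of them asks that explicit rational functions, on an explicit bounded set where their denominators stay away from zero, differ from their nominal values by less than an explicit positive number. Bounding their derivatives yields admissible values of $\eps$ and $\eps'$.
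\end{proof}

\appendix

\section{Facts on computability}

\subsection{Counter programs}

The following classical result is due to Minsky \cite[Chapters 11 and 14]{Min67}.

\begin{theorem}\label{minsky}
There is a counter program for which the set of inputs on which it halts is undecidable. Moreover, from any Turing machine one can construct a counter program that, on input $0$, simulates step by step the run of the machine on the empty tape, and halts if and only if the machine does.
\end{theorem}

In this simulation, each transition of the Turing machine is replaced by a subroutine. We may begin the subroutine with an increment that is immediately undone. The transition then corresponds to an instruction that is executed exactly once each time the transition is used.

\subsection{Volumes of semi-algebraic sets}

\begin{lemma}\label{volume}
There is an algorithm that, given $k\in\N$ and a first-order formula over the ordered field $\R$ with rational coefficients that defines a set $H\subset[-1,1]^p$, computes $\vol(H)$ up to an error $1/k$.
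\end{lemma}

\begin{proof}
By the Tarski-Seidenberg theorem \cite{BPR06}, one can decide whether a dyadic cube is contained in $H$, and whether it meets $H$. This gives computable lower and upper bounds for $\vol(H)$ at each dyadic scale. Their difference tends to zero, because the boundary of a semi-algebraic set has measure zero. We refine the scale until the difference is less than $1/k$.
\end{proof}

\end{document}
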